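\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\con}{\mathrm{con}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[A rank recursion for quantized threefolds]{A rank recursion for motivic Donaldson--Thomas invariants of quantized threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Cazzaniga, Morrison, Pym and Szendr\H oi for the motivic Donaldson--Thomas invariants of quantum affine three-space, for every nonzero value of the parameter. Restricting a pair of $q$-commuting matrices to the image of one of them gives a functional equation for the generating series, and its initial value is a count of monic polynomials. The commutative case is not used as an input. The same recursion handles the Jordan deformation, the deformed conifold and the deformed cyclic quiver.
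\end{abstract}

\maketitle

\section{Introduction}

The motivic Donaldson--Thomas (DT) invariants of affine three-space were computed by Behrend, Bryan and Szendr\H oi~\cite{BBS}, who reduced the problem to the Feit--Fine formula~\cite{FF} for pairs of commuting matrices. Cazzaniga, Morrison, Pym and Szendr\H oi~\cite{CMPS} then studied how the answer changes under quantization. Their main result, Theorem~\ref{thm_quantum} below, treats the potential $xyz-qxzy$. It amounts to finding the motivic classes of the varieties of pairs of matrices with $AB=qBA$.

The proof in~\cite{CMPS} splits a pair into four summands, according to whether $A$ and $B$ are nilpotent or invertible. Three of the resulting series are compared with the case $q=1$ by trivializing fibrations over nilpotent orbits, and the fourth by an equivalence of quotient stacks. Their values are then taken from Bryan and Morrison~\cite{BM}, who use the power structure on the Grothendieck ring of stacks. Huang~\cite{H} later counted the same pairs over finite fields, using two summands. For nilpotent $A$, he solves the equation for each Jordan type and then quotes~\cite{FF}. For invertible $A$, he uses the rational canonical form.

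In this paper, we keep Huang's argument for invertible $A$, in a motivic form, and replace everything else by one multiplication of block matrices. Given $A$, the extensions of $B$ from the image of $A$ to the whole space form an affine space of dimension $(\dim\ker A)^2$, whatever the value of $q$. So if a second variable $s$ records $\dim\ker A$, the generating series satisfies
\[
F(t,s)=E(st)\,F(t,st),
\]
where $E$ is a classical series of Euler. Iteration takes us from $s=1$, the series we want, to $s=0$, where $A$ is invertible. No pair is split into summands, nilpotent orbits do not appear, and the size of a centralizer is never computed. We use neither stacks nor power structures, and the Feit--Fine formula comes out as the case $q=1$. As in~\cite{CMPS}, the passage from DT invariants to matrices is the standard dimensional reduction.

Filtering by the images of an endomorphism is a familiar device: it is used to count nilpotent matrices in~\cite{Cr}, and nilpotent twisted endomorphisms of sheaves in~\cite{MS}. The point here is that a single step of the filtration gives a closed recursion, with no nilpotency assumption. This recursion also gives the other three formulae of~\cite{CMPS}, one of them with a small correction.

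Section~\ref{sec_prelim} fixes notation, Section~\ref{sec_results} states the results, and Section~\ref{sec_proofs} contains the proofs. The main theorem is proved in Section~\ref{sec_main}, and the subsections after it concern only the other three formulae.

\section{Preliminaries}\label{sec_prelim}

\subsection{Motivic classes}

We work in the ring $\M$ of~\cite[Section 2.2]{CMPS}: the Grothendieck ring of complex varieties with a good action of roots of unity, localized at $\LL=[\A^1]$ and at $1-\LL^k$ for all $k\ge1$. It contains a square root $\LL^\half$. All the varieties we count carry the trivial action, and we count them with the following standard fact.

\begin{lemma}\label{lem_fibres}
Let $X\to Y$ and $X'\to Y$ be morphisms of varieties. Suppose that for every field $K\supset\C$ and every $y\in Y(K)$, the two reduced fibres over $y$ are isomorphic over $K$. Then $[X]=[X']$. In particular, $[X]=[Y][P]$ if every reduced fibre of $X\to Y$ is the base change of a fixed variety $P$.
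\end{lemma}

\begin{proof}
An isomorphism over the generic point of a component of $Y$ extends over a nonempty open subset of $Y$. Remove this subset and use noetherian induction.
\end{proof}

Recall that $[\GL_k]=\prod_{i=0}^{k-1}(\LL^k-\LL^i)$. We put
\[
e_k=\frac{\LL^{k^2}}{[\GL_k]}=\prod_{i=1}^k\frac{1}{1-\LL^{-i}},\qquad E(t)=\sum_{k\ge0}e_kt^k,
\]
with $e_k=0$ for $k<0$.

\subsection{The plethystic exponential}

We need three formal properties of the plethystic exponential $\Exp$; see~\cite{BBS,DM}. It takes sums to products, it satisfies $\Exp(t)=(1-t)^{-1}$, and it commutes with replacing a variable by an integral power of $\LL$ times a nonconstant monomial. These give Euler's identity
\begin{equation}\label{eq_euler}
E(t)=\Exp\left(\frac{\LL}{\LL-1}\,t\right).
\end{equation}
Indeed, both sides solve $f(\LL^{-1}t)=(1-t)f(t)$ with $f(0)=1$, and the solution is unique because each $1-\LL^{-k}$ is invertible.

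\subsection{The universal series}

Let $(Q,W)$ be a quiver with potential, with paths composed like matrices. For a dimension vector $\alpha$, let $R(Q,\alpha)$ be the vector space of representations, let $G_\alpha=\prod_i\GL_{\alpha_i}$, and put $\chi(\alpha,\alpha)=\dim G_\alpha-\dim R(Q,\alpha)$. Write $[\varphi_\alpha]$ for the motivic vanishing cycle of the function $\operatorname{tr}W$ on $R(Q,\alpha)$. The generating series of motivic DT invariants is
\[
U_{Q,W}(t)=-\sum_\alpha(-\LL^\half)^{\chi(\alpha,\alpha)}\frac{[\varphi_\alpha]}{[G_\alpha]}\,t^\alpha .
\]

\section{Results}\label{sec_results}

Throughout, $q\in\C^*$ has multiplicative order $r\in\{1,2,\dots,\infty\}$. When $r=\infty$, the $r$th power of a nonconstant monomial is read as $0$, and so is $\lfloor d/r\rfloor$.

\subsection{The three-loop quiver}

Let $Q_1$ have one vertex and three loops $x,y,z$. The main theorem concerns quantum affine three-space, with potential $W_q=xyz-qxzy$.

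\begin{theorem}[{\cite[Theorem 3.1]{CMPS}}]\label{thm_quantum}
For every $q\in\C^*$,
\[
U_{Q_1,W_q}(t)=\Exp\left(\frac{2\LL-1}{\LL-1}\frac{t}{1-t}+(\LL-1)\frac{t^r}{1-t^r}\right).
\]
\end{theorem}

The Jordan deformation has potential $W_J=xyz-xzy-zy^2$.

\begin{theorem}[{\cite[Theorem 3.2]{CMPS}}]\label{thm_jordan}
Its series is
\[
U_{Q_1,W_J}(t)=\Exp\left(\frac{\LL}{\LL-1}\frac{t}{1-t}\right).
\]
\end{theorem}

\subsection{The conifold quiver}

Let $Q_\con$ have arrows $a_1,a_2\colon0\to1$ and $b_1,b_2\colon1\to0$, and let $W=a_1b_1a_2b_2-qa_1b_2a_2b_1$. This is the only case in which the sign of $\LL^\half$ matters. The formula below requires the convention $\Exp(\LL^\half t)=(1-\LL^\half t)^{-1}$ of~\cite{MMNS}, which we adopt; the opposite sign is declared in~\cite[Section 2.2]{CMPS}.

\begin{theorem}[{\cite[Theorem 3.5]{CMPS}}]\label{thm_conifold}
With $T=t_0t_1$,
\[
U_{Q_\con,W}=\Exp\left(\frac{3\LL-1}{\LL-1}\frac{T}{1-T}-\frac{\LL^\half}{\LL-1}\frac{t_0+t_1}{1-T}+(\LL-1)\frac{T^r}{1-T^r}\right).
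\]
\end{theorem}

\subsection{The cyclic quiver}

Let $Q_N$ have vertices $i\in\Z/N$, arrows $a_i\colon i\to i+1$ and $a_i^*\colon i+1\to i$, and a loop $b_i$ at each vertex. For $q_i\in\C^*$, put
\[
W=\sum_{i\in\Z/N}a_i^*(a_ib_i-q_ib_{i+1}a_i),\qquad q=\prod_iq_i,\qquad T=\prod_it_i .
\]

\begin{theorem}[{cf.~\cite[Theorem 3.6]{CMPS}}]\label{thm_cyclic}
With this notation,
\begin{multline*}
U_{Q_N,W}=\Exp\Biggl(\frac{(N+1)\LL-1}{\LL-1}\frac{T}{1-T}+(\LL-1)\frac{T^r}{1-T^r}\\
+\frac{\LL}{\LL-1}\sum_{i\in\Z/N}\sum_{\ell=1}^{N-1}\frac{t_{i+1}\cdots t_{i+\ell}}{1-T}\Biggr).
\end{multline*}
\end{theorem}

\begin{remark}
The arXiv version of~\cite{CMPS} has $N\LL-1$ in the first numerator, and takes $r$ to be the order of a common value of the $q_i$ instead of their product. The form above can be checked directly for $N=2$ and $q\neq1$. By~\eqref{eq_cut} below, the coefficient of $t_0t_1$ comes from the equations $a_0(b_0-q_0b_1)=a_1(b_1-q_1b_0)=0$, and equals
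\[
\frac{(2\LL-1)^2}{(\LL-1)^2}=\frac{3\LL-1}{\LL-1}+\frac{\LL^2}{(\LL-1)^2}.
\]
\end{remark}

\section{Proofs}\label{sec_proofs}

\subsection{Reduction along a cut}

Suppose that every term of $W$ contains exactly one occurrence of an arrow from a set $C$, called a cut. Let $R(\alpha)$ be the variety of representations of the remaining arrows that satisfy $\partial W/\partial a=0$ for all $a\in C$, and put $d_C(\alpha)=\sum_{(a\colon i\to j)\in C}\alpha_i\alpha_j$. Dimensional reduction~\cite{BBS,Mor}, in the form given in~\cite[Section 1]{MMNS}, says that
\begin{equation}\label{eq_cut}
U_{Q,W}(t)=\sum_\alpha(-\LL^\half)^{\chi(\alpha,\alpha)+2d_C(\alpha)}\frac{[R(\alpha)]}{[G_\alpha]}\,t^\alpha .
\end{equation}
This general identity is the only result of DT theory that we use.

\subsection{Quantum affine three-space}\label{sec_main}

Let $R(n,k)$ be the variety of pairs of $n\times n$ matrices with $AB=qBA$ and $\dim\ker A=k$. Put
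\[
u_{n,k}=\frac{[R(n,k)]}{[\GL_n]},\qquad F(t,s)=\sum_{n\ge k\ge0}u_{n,k}\,t^ns^k .
\]
For the cut $\{z\}$, the exponent in~\eqref{eq_cut} is zero, so $U_{Q_1,W_q}(t)=F(t,1)$.

\begin{lemma}\label{lem_rec}
We have $F(t,s)=E(st)\,F(t,st)$.
\end{lemma}

\begin{proof}
Put $m=n-k$. We choose a point of $R(n,k)$ in stages. Each description below is valid over any field $K\supset\C$, so the classes multiply by Lemma~\ref{lem_fibres}.

First choose the image of $A$, a point of a Grassmannian of class
\[
[\Gr(m,n)]=\frac{[\GL_n]}{[\GL_m][\GL_k]\,\LL^{mk}} .
\]
In a basis whose first $m$ vectors span this image,
\[
A=\begin{pmatrix}A'&X\\0&0\end{pmatrix},\qquad B=\begin{pmatrix}B'&Y\\Y'&Z\end{pmatrix},
\]
where $(A'\ X)$ is surjective. The bottom row of $AB=qBA$ reads $qY'(A'\ X)=0$, which means that $Y'=0$. The top row reads
\begin{equation}\label{eq_blocks}
A'B'=qB'A',\qquad (A'\ X)\begin{pmatrix}Y\\Z\end{pmatrix}=qB'X .
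\end{equation}

Next choose $(A',B')\in R(m,j)$, for some $j$. Surjectivity of $(A'\ X)$ says that $X$ maps onto the $j$-dimensional cokernel of $A'$. The matrices $X$ with this property have class
\[
\LL^{(m-j)k}\prod_{i=0}^{j-1}(\LL^k-\LL^i)=\LL^{mk}\,\frac{e_{k-j}}{e_k}.
\]

Finally, since $(A'\ X)$ is surjective, the second equation in~\eqref{eq_blocks} always has solutions. Each of the $k$ unknown columns ranges over a coset of the $k$-dimensional kernel, so the solutions have class $\LL^{k^2}=e_k[\GL_k]$.

Multiplying these classes and summing over $j$, we obtain
\[
u_{m+k,k}=\sum_je_{k-j}\,u_{m,j}.
\]
Multiply by $t^m(st)^k$ and sum over $m$ and $k$.
\end{proof}

It remains to find $I_q(t):=F(t,0)$, which counts the pairs with $A$ invertible. The next proof is that of~\cite[Section 3]{H}, with Lemma~\ref{lem_fibres} in place of the orbit--stabilizer theorem.

\begin{lemma}\label{lem_inv}
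We have
\[
I_q(t)=\Exp\left(\frac{t}{1-t}+(\LL-1)\frac{t^r}{1-t^r}\right).
\]
\end{lemma}

\begin{proof}
By the rational canonical form, an $n\times n$ matrix $B$ over a field $K\supset\C$ is conjugate over $K$ to exactly one matrix $C(h)$. Here $h=(h_1,\dots,h_n)$ is a sequence of monic polynomials subject only to $\sum i\deg h_i=n$, and $C(h)$ is the block sum of the companion matrices of the invariant factors $h_ih_{i+1}\cdots h_n$. By uniqueness, $h$ does not change when $K$ is extended.

Passing from $B$ to $qB$ replaces the coefficients $c_j$ of each $h_i=x^d+c_1x^{d-1}+\dots+c_d$ by $q^jc_j$. Hence $B$ is conjugate to $qB$ exactly when $c_j=0$ for all $j$ not divisible by $r$. The sequences $h$ with this property form the variety
\[
S_n=\bigsqcup_{d_1+2d_2+\dots+nd_n=n}\ \prod_i\A^{\lfloor d_i/r\rfloor}.
\]

Compare the two morphisms
\begin{align*}
R(n,0)&\to\End(\C^n),&(A,B)&\mapsto B,\\
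\GL_n\times S_n&\to\End(\C^n),&(g,h)&\mapsto gC(h)g^{-1}.
\end{align*}
Over a $K$-point $B$ that is not conjugate to $qB$, both fibres are empty. Otherwise they have $K$-points $(A,B)$ and $(g,h)$, and the reduced fibres are $AH\times\{B\}$ and $Hg\times\{h\}$, where $H\subset\GL_{n,K}$ is the centralizer of $B$. Both are isomorphic to $H$. Lemma~\ref{lem_fibres} gives $u_{n,0}=[S_n]$, and therefore $I_q(t)=\prod_{i\ge1}D(t^i)$, where
\[
D(t)=\sum_{d\ge0}\LL^{\lfloor d/r\rfloor}t^d=\frac{1-t^r}{(1-t)(1-\LL t^r)}=\Exp\bigl(t+(\LL-1)t^r\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_quantum}]
Lemma~\ref{lem_rec} gives $F(t,1)=E(t)E(t^2)\cdots E(t^\ell)F(t,t^\ell)$ for every $\ell$, and $F(t,t^\ell)\equiv F(t,0)$ modulo $t^\ell$. By~\eqref{eq_euler},
\begin{equation}\label{eq_product}
F(t,1)=F(t,0)\prod_{\ell\ge1}E(t^\ell)=F(t,0)\Exp\left(\frac{\LL}{\LL-1}\frac{t}{1-t}\right).
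\end{equation}
Now insert Lemma~\ref{lem_inv}, and note that $\frac{\LL}{\LL-1}+1=\frac{2\LL-1}{\LL-1}$.
\end{proof}

\subsection{The Jordan deformation}

Cut along $\{z\}$ and put $A=y$, $B=-x$, so that the relation is $AB=BA+A^2$. Define $F$ as before, using this relation. Again $Y'=0$, and~\eqref{eq_blocks} becomes
\[
A'B'=B'A'+(A')^2,\qquad (A'\ X)\begin{pmatrix}Y\\Z\end{pmatrix}=(B'+A')X .
\]
The right-hand side of the second equation played no role in Lemma~\ref{lem_rec}, so~\eqref{eq_product} still holds. If $A$ is invertible, then $ABA^{-2}-BA^{-1}$ is the identity matrix and has trace zero, so $n=0$. Thus $F(t,0)=1$, which proves Theorem~\ref{thm_jordan}.\qed

\subsection{Graded endomorphisms}

In the last two cases, the role of $A$ is played by an endomorphism $\Phi$ of degree one of a $\Z/N$-graded space $V$. For a dimension vector $\lambda$, write $\bar\lambda_i=\lambda_{i+1}$ and $e_\lambda=\prod_ie_{\lambda_i}$.

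Let $V$ have dimension vector $\alpha=\beta+\kappa$. Choose the image $V'=\Phi V$, of dimension vector $\beta$. Given the restriction $\Phi'\colon V'\to V'$, with cokernel of dimension vector $\lambda$, the map $\Phi$ is specified by maps $X_i$ from a complement of $V'_i$ to $V'_{i+1}$, each mapping onto the cokernel of $\Phi'$ in degree $i+1$. As in Lemma~\ref{lem_rec}, the choices of $V'$ and of the $X_i$ together contribute the factor
\begin{equation}\label{eq_graded}
\frac{[G_\alpha]}{[G_\beta][G_\kappa]\,\LL^{\kappa\cdot\beta}}\cdot\LL^{\kappa\cdot\bar\beta}\,\frac{e_{\kappa-\bar\lambda}}{e_\kappa}
=\frac{[G_\alpha]}{[G_\beta]}\,\LL^{\kappa\cdot(\bar\beta-\alpha)}\,e_{\kappa-\bar\lambda}.
\end{equation}
In both cases, let $u_{\alpha,\kappa}$ be the contribution to the coefficient of $t^\alpha$ in~\eqref{eq_cut} of the locus where the cokernel of $\Phi$ has dimension vector $\kappa$. Put $F(t,s)=\sum u_{\alpha,\kappa}t^\alpha s^\kappa$, with one variable $s_i$ for each vertex.

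\subsection{The conifold quiver}

Cut along $\{a_1\}$, and put $\Phi=(a_2,b_1)$ and $B=b_2\colon V_1\to V_0$. The relation is $\Phi^2B=qB\Phi^2$. With $v=-\LL^\half$, the weight in~\eqref{eq_cut} is $v^{(\alpha_0-\alpha_1)^2}$.

This time we restrict to $V''=\Phi^2V$, which $B$ preserves. Let $V,\Phi V,V''$ have dimension vectors $\alpha,\beta,\gamma$, and let the cokernels of $\Phi$ on these spaces have dimension vectors $\kappa=\alpha-\beta$, $\lambda=\beta-\gamma$ and $\mu$. Starting from a solution $(\Phi'',B'')$ on $V''$, we extend $\Phi''$ by applying~\eqref{eq_graded} twice. On a complement of $V''_1$, the map $B$ is then any lift of $qB''\Phi^2$ through the surjection $\Phi^2\colon V_0\to V''_0$. These lifts form an affine space of dimension $(\kappa_0+\lambda_0)(\kappa_1+\lambda_1)$.

To collect the powers of $v$, use the identity
\[
(\alpha_0-\alpha_1)^2-(\beta_0-\beta_1)^2+2\kappa\cdot(\bar\beta-\alpha)=-(\kappa_0+\kappa_1)^2
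\]
and its analogue for $\beta,\gamma,\lambda$. With $\nu=\kappa-\bar\lambda$ and $\rho=\lambda-\bar\mu$, the total exponent is
\[
-(\kappa_0+\kappa_1)^2-(\lambda_0+\lambda_1)^2+2(\kappa_0+\lambda_0)(\kappa_1+\lambda_1)=-\nu\cdot\nu .
\]
Hence $u_{\alpha,\kappa}=\sum_{\lambda,\mu}v^{-\nu\cdot\nu}e_\nu e_\rho\,u_{\gamma,\mu}$. Since $t^\alpha s^\kappa=(st)^\nu(Ts)^{\bar\rho}\,t^\gamma(Ts)^\mu$, this says that
\[
F(t,s)=F(t,Ts)\prod_{i=0,1}\widetilde E(s_it_i)E(s_iT),\qquad\text{where }\widetilde E(x)=\sum_{k\ge0}v^{-k^2}e_kx^k .
\]
Comparing coefficients gives $\widetilde E(\LL x)=(1-\LL^\half x)\widetilde E(x)$. As for~\eqref{eq_euler}, it follows that $\widetilde E(x)=\Exp\bigl(-\LL^\half x/(\LL-1)\bigr)$.

If $\Phi$ is invertible, then $\alpha=(m,m)$, and $(a_2,\,a_2b_1,\,a_2b_2)$ identifies this locus with $\GL_m\times R(m,0)$, where $R(m,0)$ is the variety of Section~\ref{sec_main}. So $F(t,0)=I_q(T)$, and iteration gives
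\[
U_{Q_\con,W}=I_q(T)\prod_{\ell\ge0}\widetilde E(t_0T^\ell)\,\widetilde E(t_1T^\ell)\,E(T^{\ell+1})^2 .
\]
By~\eqref{eq_euler} and Lemma~\ref{lem_inv}, this is Theorem~\ref{thm_conifold}.\qed

\subsection{The cyclic quiver}

Cut along the arrows $a_i^*$ and put $\Phi=(a_i)$. The exponent in~\eqref{eq_cut} is zero, and the relations $a_ib_i=q_ib_{i+1}a_i$ show that the $b_i$ restrict to maps $b'_i$ on $V'=\Phi V$. On a complement of $V'_i$, the map $b_i$ is any lift of $q_ib'_{i+1}a_i$ through the surjection $a_i\colon V_i\to V'_{i+1}$. These lifts contribute $\LL^{\kappa\cdot(\alpha-\bar\beta)}$, which cancels the power of $\LL$ in~\eqref{eq_graded}. Thus $u_{\alpha,\kappa}=\sum_\lambda e_{\kappa-\bar\lambda}u_{\alpha-\kappa,\lambda}$, that is,
\[
F(t,s)=F(t,s')\prod_iE(s_it_i),\qquad\text{where }s'_{i+1}=s_it_i .
\]

If $\Phi$ is invertible, then $\alpha=(m,\dots,m)$ and $b_0$ determines the other $b_i$. The one remaining relation is $Ab_0=qb_0A$ for $A=a_{N-1}\cdots a_0$. This locus is therefore $\GL_m^{N-1}\times R(m,0)$, so $F(t,0)=I_q(T)$. Iteration gives
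\[
U_{Q_N,W}=I_q(T)\prod_{i\in\Z/N}\prod_{\ell\ge1}E(t_{i+1}\cdots t_{i+\ell}).
\]
Apply~\eqref{eq_euler} and Lemma~\ref{lem_inv}, and group the lengths $\ell$ by their residue modulo $N$. The coefficient of $T/(1-T)$ is $1+N\LL/(\LL-1)$, and Theorem~\ref{thm_cyclic} follows.\qed

\end{document}
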